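\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\begin{document}

\title{Exact Quark Model Relations for the\\
$N^*\rightarrow N\eta$ Branching Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\vspace{0.5cm}

Quark-diquark clusterization has been proposed to suppress the $N\eta$
decays of all nucleon resonances with quark spin $3/2$. We determine its
effect to all orders in the interaction. For any convex confinement, and
any non-negative decreasing potential of pion exchange or instanton type,
we prove that the closest pair of quarks in the nucleon has the largest
scalar diquark amplitude. For $L=1$ resonance wave functions that are
hypercentral, or contain a moderately compact axial diquark, this lowers
the $\eta/\pi$ ratio in the D-wave decays of the $N(1675)$ and $N(1700)$.
It raises the ratio in the recoil amplitude, which dominates
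$N(1650)\rightarrow N\eta$. With harmonic confinement both effects are
bounded in terms of the hyperfine binding energy. For a resonant zero
range diquark force we obtain the amplitude ratios in closed form. They
are 0.62, 1.34 and 2.84 times the $SU(6)$ values for the D-wave, the
S-wave recoil term and the F-wave.

\newpage

The $N\eta$ branching ratios of the negative parity nucleon resonances
differ by two orders of magnitude. For a long time the main contrast
appeared to be that between the $N(1535)$, with quark spin $S=1/2$, and
all three states with $S=3/2$. Polarization data have changed this
picture. The analysis of ref.~\cite{MUL} gives $41\pm4$\% for the
$N(1535)$ and $33\pm4$\% for the $N(1650)$, for which ref.~\cite{TIA}
finds $19\pm6$\%. The other two members of the spin quartet, $N(1700)$ and
$N(1675)$, remain at $1\pm1$\% and $0.5\pm0.5$\% \cite{MUL}.\\

Glozman and Riska \cite{GR} argued that the flavor-spin interaction
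\cite{GRREP} forms a compact scalar diquark in the nucleon and a looser
axial diquark in the $S=3/2$ states. An isoscalar meson cannot convert one
into the other, and they concluded that $\eta$ decay is suppressed for the
whole quartet. The argument was qualitative and omitted the recoil term of
the emission vertex. Numerical solutions of the model have since shown
little clusterization \cite{GV}, and an $\eta$ width that is larger for
the $N(1650)$ than for the $N(1535)$ \cite{THE,MEL}. Those results refer
to particular potentials, and leave open what a stronger or differently
shaped force would do. That a mixed symmetry component of the nucleon
modifies $SU(6)$ selection rules is known from oscillator configuration
mixing \cite{IKK,ZC}. Other accounts of the $\eta$ decays use tensor
mixing \cite{IK,KI}, meson-baryon dynamics \cite{KSW} or the large $N_c$
limit \cite{CL}. A recent coupled channel study takes the bare couplings
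in their $SU(6)$ ratios \cite{LI}.\\

Here we fix the sign of the clusterization effect for a class of
interactions of arbitrary strength and shape, bound its size, and solve a
strongly coupled case exactly. The suppression proposed in ref.~\cite{GR}
becomes a strict inequality for the D-wave decays, but is reversed for the
S-wave decay at threshold. We first express the amplitudes in terms of a
$2\times2$ matrix wave function of the nucleon, and then prove the two
properties of this matrix from which the inequalities follow.\\

We take the Hamiltonian of three light quarks of mass $m$ to be
$$H=H_0-\sum_{i<j}\left[V(r_{ij})\,\vec\tau_i\cdot\vec\tau_j\,
\vec\sigma_i\cdot\vec\sigma_j+U(r_{ij})\,\Pi_{ij}\right],\quad
H_0=-\frac{\nabla_\rho^2+\nabla_\lambda^2}{2m}+W.\eqno(1)$$
Here $\vec\rho=(\vec r_1-\vec r_2)/\sqrt2$ and
$\vec\lambda=(\vec r_1+\vec r_2-2\vec r_3)/\sqrt6$, and $\Pi_{ij}$
projects on the pair state $S_{ij}=T_{ij}=0$. The term $V$ is the short
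range part of pion exchange, which is the main component of the
interaction used in ref.~\cite{GR}. The term $U$ has the form of the
instanton induced force \cite{SR}. We assume that $V$ and $U$ are bounded,
non-negative and non-increasing, and not both constant. The confinement
$W(\vec\rho,\vec\lambda)$ is any convex function that tends to infinity
and is invariant under rotations, parity and permutations. This includes
the harmonic, pairwise linear and Y-string potentials. We denote the
lowest eigenvalue of $H_0$ by $E_0$ and set $R^2=\rho^2+\lambda^2$. The
remaining parts of the octet exchange interaction are considered after
eq.~(26).\\

Let $x$ be the column $(\vec\rho,\vec\lambda)$. In the rest frame
$$\vec r_k=\sqrt{\tfrac23}\;l_k^Tx,\qquad
l_{1,2}=\left(\pm\tfrac{\sqrt3}{2},\tfrac12\right)^T,\qquad
l_3=(0,-1)^T.\eqno(2)$$
The exchange of the two quarks other than $k$ acts on $x$ by the matrix
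$P_k=2l_kl_k^T-1$. If $d_k$ is the distance between these two quarks, then
$$d_3^2=2\rho^2,\qquad
d_2^2-d_1^2=2\sqrt3\;\vec\rho\cdot\vec\lambda.\eqno(3)$$
The two spin doublets $\chi_\mu$, with $S_{12}=0$ and 1, transform under
permutations like $x$, as do the two isospin doublets $\xi_\nu$. The
nucleon is the lowest state with $S=T=1/2$ and $L^P=0^+$, and we call its
energy $E$. Without approximation its wave function is
$$\Psi_N=\sum_{\mu\nu}M_{\mu\nu}(x)\chi_\mu\xi_\nu,\qquad
M(P_kx)=P_kM(x)P_k,\eqno(4)$$
where $M$ is real and rotationally invariant. The second relation is the
Pauli principle. Since $\vec\sigma_i\cdot\vec\sigma_j$ and
$\vec\tau_i\cdot\vec\tau_j$ multiply $M$ by $2P_k-1$ from the left and the
right respectively, the Schr\"odinger equation reads
$$(H_0-E)M={\cal V}M\equiv\sum_{c=\frac12,1}\;\sum_{k=1}^3
v_c(d_k)\,(c-P_k)M(c-P_k),\eqno(5)$$
with $v_{1/2}=4V$ and $v_1=U/4$. In the $SU(6)$ limit $M$ is a multiple of
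the unit matrix.\\

An $S=3/2$ resonance is described by an isospin column $\Phi_\nu(x)$. For
$L=1$ its entries are vectors, and we write
$$\Phi=\frac23\sum_k l_k\,(l_k^Tx)\,h_k,\eqno(6)$$
where $h_3=h(\rho^2,\lambda^2)$ and $h_1,h_2$ follow by permutation. We
consider the two forms
$$h=f(R),\qquad f>0,\quad f'<0,\eqno(7a)$$
$$h=\exp\left[-\kappa(R^2+\delta\rho^2)/2\right],\qquad
\kappa>0,\quad\delta\ge0.\eqno(7b)$$
The hypercentral form (7a), with $f$ smooth, gives $\Phi=xf(R)$. It is the
exact eigenstate of (1) when $V=0$ and $W=W(R)$, however strong $U$ is,
because $\Pi_{ij}$ annihilates states with $S=3/2$. (The radial equation
$(R^7f')'=2mR^7(W-E^*)f$ then implies $f'<0$, as $W$ is non-decreasing.)
In other cases eqs.~(7) are models of the resonance. The form (7b)
contains the axial diquark of ref.~\cite{GR}, with a mean square size
reduced by the factor $1/(1+\delta)$.\\

A meson of momentum $\vec q$ and energy $q_0$ is emitted by a single quark
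through the pseudovector coupling. To leading order in the quark velocity
$v$ the parity changing part of the vertex is
$$\hat O=-\frac{g}{2m}\sum_kF_k\left[i(\vec\sigma_k\cdot\vec q)
(\vec q\cdot\vec r_k)+\frac{q_0}{m}\,\vec\sigma_k\cdot\vec p_k\right],
\eqno(8)$$
with $F=\vec\tau$ for the pion and $F=1/\sqrt3$ for the octet $\eta$. The
first term is the direct term and the second is the recoil term \cite{MR}.
As $q,q_0\sim mv^2$ and $p\sim1/r\sim mv$, they are of the same order, and
the omitted terms are smaller by $v^2$. We work to this order in the
vertex throughout.\\

Within the doublets $\vec\sigma_k$ acts as $\frac13(1-2P_k)\vec\sigma$,
and $\vec\tau_k$ as $\frac13(1-2P_k)\vec\tau$. The operator $\vec\sigma_3$
conserves $S_{12}$, and hence $\vec\sigma_k$ connects the quartet to the
doublets by $l_k\vec S$, with a transition spin $\vec S$ that is
independent of $k$. For any orbital operators $o_k$ the $\eta$ and $\pi$
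matrix elements of $\sum_kF_k\vec\sigma_ko_k$ are therefore
$$\frac{\vec S}{\sqrt3}\int\sum_kl_k^TM\,o_k\Phi,\qquad
-\frac{\vec S\,\vec\tau}{3}\int\sum_kl_k^TM(2P_k-1)\,o_k\Phi.\eqno(9)$$
Integrals without a measure run over $\vec\rho$ and $\vec\lambda$. From
(2) we have $\sum_kl_kl_k^T=3/2$, while the fourth rank tensor
$\sum_kl_kl_kl_kl_k$ is $3/8$ times the sum of the three products of two
Kronecker symbols. For the operators in (8) the pion integral is thus
obtained from the $\eta$ integral by the replacement
$M\rightarrow\bar M=\tr M+M^T-2M$. If $b$ is the orbital index of the
resonance, both amplitudes are proportional to
$$S_a\left(q_aq_b\,D-\frac{q_0}{m}\,\delta_{ab}\,C\right),\eqno(10)$$
where
$$D_\eta=\int\sum_{\mu\nu}M_{\mu\nu}\,\vec x_\mu\cdot\vec\Phi_\nu,\qquad
C_\eta=\int\sum_{\mu\nu}M_{\mu\nu}\,\vec\nabla_\mu\cdot\vec\Phi_\nu,
\eqno(11)$$
and $D_\pi$, $C_\pi$ are the same integrals with $\bar M$. The D-wave
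amplitudes of the $N(1675)$ and $N(1700)$ are proportional to $q^2D$, and
the S-wave amplitude of the $N(1650)$ to $q_0C/m-q^2D/3$. The flavor
factors in (9), squared and summed over charges, both equal $1/3$. In the
$SU(6)$ limit $D_\eta=D_\pi$ and $C_\eta=C_\pi$, so that the ratios
$D_\eta/D_\pi$ and $C_\eta/C_\pi$ measure the selectivity caused by the
interaction.\\

The first property that we need is the following. {\it The nucleon matrix
$M$ is unique up to normalization, symmetric and everywhere positive
definite. It lies in the closed convex cone ${\cal C}$ of square
integrable functions generated by the products $Q\zeta(x)$, where $Q$ is a
constant positive semidefinite matrix and $\zeta\ge0$ is even and
log-concave.} The use of a positive matrix as a wave function is borrowed
from Lieb's treatment of the Hubbard model \cite{LIEB}, and the
propagation of log-concavity from ref.~\cite{BL}.\\

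To prove this, note that ${\cal V}$ commutes with transposition. On
antisymmetric matrices it is multiplication by
$\sum(c^2-1)v_c(d_k)\le0$, so such states have energy at least $E_0$. On
the other hand, a symmetric function times the unit matrix is an allowed
trial state, and its energy is the expectation value of $H_0-Z_0$, with
$$Z_0=\sum_{c,k}(c^2+1)\,v_c(d_k).\eqno(12)$$
This scalar Hamiltonian has a unique ground state, which is strictly
positive and hence invariant under rotations and permutations. Its energy
$E'$ satisfies $E\le E'<E_0$. Thus $M$ is a symmetric matrix.\\

Split $M$ at each point into its positive and negative parts,
$M=M_+-M_-$. Both parts satisfy (4). By (5) ${\cal V}$ preserves positive
semidefiniteness, and so does each term of the Dyson series for $e^{-tH}$.
Hence
$$\langle M_+|e^{-tH}|M_-\rangle\ge\int\!\!\int e^{-tH_0}(x,x')\,
\tr[M_+(x)M_-(x')].\eqno(13)$$
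The kernel is strictly positive and the trace is non-negative. The sum of
the trace over the six permutations of $x'$ is $3\,\tr M_+(x)\,\tr
M_-(x')$. The right hand side is therefore positive unless one of the
parts vanishes. If it were positive, $M_++M_-$ would have the same norm as
$M$ and a larger expectation value of $e^{-tH}$, which is impossible.
Every ground state is thus semidefinite. The same estimate shows that two
of them cannot be orthogonal, so the ground state is unique, and we take
$M\ge0$. The relation $M\ge e^{tE}e^{-tH_0}M$ and the same sum over
permutations then give $M(x)>0$ at every point.\\

It follows that $M$ is a positive multiple of the limit of
$e^{-t(H-E)}e^{-R^2}{\bf1}$ as $t\rightarrow\infty$. Now ${\cal C}$ is
preserved by multiplication with $e^{-tW}$, since $W$ is even and convex.
It is preserved by the free heat kernel, since marginals of log-concave
functions are log-concave \cite{PRE,BL}. It is also preserved by
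${\cal V}$, and hence by $e^{t{\cal V}}$, since $v_c(d_k)$ is a uniform
limit of positive combinations of a constant and the indicator functions
of the symmetric convex sets $d_k<r$. By the Trotter formula $e^{-tH}$
preserves ${\cal C}$, which completes the proof.\\

We may now write
$$M=\begin{pmatrix}u&y\\ y&w\end{pmatrix},\qquad
\bar M=\begin{pmatrix}w&-y\\ -y&u\end{pmatrix},\eqno(14)$$
where $u>0$ and $w>0$ are the scalar and axial diquark amplitudes of the
pair (12). The second property is that
$$y\;\vec\rho\cdot\vec\lambda\le0\quad\mbox{everywhere},\qquad
y\not\equiv0.\eqno(15)$$
The scalar amplitude of the pair opposite to quark $k$ is
$\frac12\tr M-z_k$, where $z_k=l_k^TMl_k-\frac12\tr M$, and
$z_1-z_2=\sqrt3\,y$. In view of (3), eq.~(15) therefore states that {\it
in every configuration the closest pair has the largest scalar diquark
amplitude}.\\

To prove (15) we take the off-diagonal element of (5), which is
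$$(H_0-Z-E)\,y=-\frac{\sqrt3}{2}\sum_c\,[v_c(d_1)-v_c(d_2)]
\left[(c-\tfrac12)u+(c+\tfrac12)w\right],\eqno(16)$$
$$Z=\sum_c\left\{(c^2+\tfrac12)[v_c(d_1)+v_c(d_2)]
+(c^2-1)v_c(d_3)\right\}\le Z_0.$$
In the region $\vec\rho\cdot\vec\lambda>0$ we have $d_1<d_2$, and the
right hand side of (16) is non-positive. The continuous function $y$
depends only on $\rho^2$, $\lambda^2$ and $\vec\rho\cdot\vec\lambda$, and
by (4) it is odd in $\vec\rho$. It therefore vanishes on the boundary of
the region. Let $y_+$ equal $\max(y,0)$ inside the region and zero
outside. Then $y_+$ has finite energy, and multiplication of (16) by $y_+$
gives
$$\langle y_+|H_0-Z_0-E'|y_+\rangle\le
\langle y_+|H_0-Z-E|y_+\rangle\le0.$$
A nonzero $y_+$ would thus be the ground state of $H_0-Z_0$, which
vanishes nowhere. Hence $y_+=0$, and the inequality in (15) follows
because $y$ is odd. Finally $y\not\equiv0$, as $w>0$ and the $v_c$ are not
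both constant, so that the right hand side of (16) does not vanish
identically.\\

Consider now the decay amplitudes. The three terms of (6) contribute
equally to (11). With $h'=\partial h/\partial\rho^2$ at fixed $\lambda$
and $\gamma=\vec\nabla_\lambda\cdot(\vec\lambda h)$ we obtain
$$D_\eta-D_\pi=4\int(h\,y\,\vec\rho\cdot\vec\lambda+h\lambda^2z_3),\qquad
D_\eta+D_\pi=2\int h\lambda^2\,\tr M,\eqno(17a)$$
$$C_\eta-C_\pi=4\int(2h'y\,\vec\rho\cdot\vec\lambda+\gamma z_3),\qquad
C_\eta+C_\pi=2\int\gamma\,\tr M.\eqno(17b)$$
Let $\Theta_3$ be a function of $\rho^2$ and $\lambda^2$, and let
$\Theta_1,\Theta_2$ be its permuted versions. Since $\sum_kz_k=0$,
symmetrization gives
$$\int\Theta_3z_3=\frac19\int\sum_{j<k}(\Theta_j-\Theta_k)(z_j-z_k)
=\frac1{\sqrt3}\int(\Theta_1-\Theta_2)\,y.\eqno(18)$$
By (3) and (15) this is non-negative if $\Theta_3$ increases with $\rho$
at fixed $R$, and non-positive if it decreases.\\

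For both forms (7) $h\lambda^2$ decreases with $\rho$ at fixed $R$. The
first term of $D_\eta-D_\pi$ is thus negative and the second is
non-positive. In $C_\eta-C_\pi$ the first term is positive, as $h'<0$. For
(7a) we have $\gamma=3f+\lambda^2f'/R$, which increases with $\rho$ at
fixed $R$. For (7b) the derivative of $\gamma=(3-\kappa\lambda^2)h$ with
respect to $\rho^2$ at fixed $R$ is
$\kappa h(1-\frac32\delta+\frac12\kappa\delta\lambda^2)$, which is
non-negative for $\delta\le2/3$. In both cases the second term is
non-negative.\\

The sum $D_\eta+D_\pi$ is plainly positive. For $C_\eta+C_\pi$ we use
$M\in{\cal C}$ and the fact that an even log-concave function is
non-increasing along rays. For (7a), symmetrization and partial
integration give $C_\eta+C_\pi=-\int fR\,\partial_R\tr M>0$. For (7b) they
give $-2\int d^3\lambda\,e^{-\kappa\lambda^2/2}\,
\vec\lambda\cdot\vec\nabla n$, where
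$n(\vec\lambda)=\int d^3\rho\,e^{-\kappa(1+\delta)\rho^2/2}\,\tr M$. This
is again positive, because $n$ is a limit of sums of even log-concave
marginals and tends to zero at infinity. We have proved our main result,
$$|D_\eta|<D_\pi,\qquad C_\eta>|C_\pi|.\eqno(19)$$
Both inequalities hold for the exact nucleon of every Hamiltonian (1) and
every profile (7a). For (7b) the first holds for all $\delta\ge0$ and the
second for $0\le\delta\le2/3$.\\

The comparison with the $S=1/2$ resonances can be made for the direct term
without any model of the excited states. Let $I_S$ be the total strength
of the operators $\sum_k\sigma_k^ar_k^b$, summed over $a$ and $b$, between
the nucleon and all exact eigenstates of spin $S$. On the doublet with
$S_{12}=1$ the identity $\vec\sigma_3^{\,2}=3$ shows that the squared
transition spin is $3-1/3=8/3$. Moreover
$\sum_kl_k\vec r_k=\sqrt{3/2}\,x$, and
$(\sum_kP_k\vec r_k)^2=\frac32R^2$ because $P_jP_k+P_kP_j=-1$ for $j\ne
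k$. With $G_{\mu\nu}=\vec x_\mu\cdot\vec x_\nu$, closure gives
$I_{3/2}=4\int\tr(M^2G)$ and $I_{1/2}=2\int R^2\,\tr M^2$. Using
$M^2=M\,\tr M-\det M$ we find
$$I_{3/2}-I_{1/2}=2\int\tr M\;\tr[(M-\bar M)G]<0.\eqno(20)$$
The sign follows as for $D_\eta-D_\pi$, with the positive symmetric weight
$\tr M$ in place of $f$. The two strengths are equal in the $SU(6)$ limit,
so that (20) is an exact form of the selectivity proposed in
ref.~\cite{GR}, for the vertex used there.\\

For the recoil term we compare with the hypercentral $S=1/2$ state
$f\sum_kP_k\vec r_k$. By the same anticommutation relation its $\eta$
amplitude depends on $M$ only through $\tr M=M+\bar M$. In the $SU(6)$
limit the two $J=1/2$ amplitudes have equal magnitude, by the equality of
the strengths. For equal profiles the ratio of the $S=3/2$ and $S=1/2$
threshold amplitudes for $\eta$ decay thus has the magnitude
$2C_\eta/(C_\eta+C_\pi)>1$. The clusterization of the nucleon therefore
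increases the tensor mixing needed to decouple the $N(1650)$.\\

The size of these effects can be bounded when $W=\frac12m\omega^2R^2$, as
in ref.~\cite{GR}, and $f$ is the normalized oscillator ground state
$\varphi_0$. We set $m\omega=1$ and ${\cal N}=\int\varphi_0\,\tr M$. Then
$\vec\nabla_\mu\cdot\vec\Phi_\nu=(3\delta_{\mu\nu}-G_{\mu\nu})\varphi_0$,
and we may define $X$ and $Y$ by
$$(D_\eta,\,D_\pi,\,C_\eta,\,C_\pi)
=\tfrac32{\cal N}\,(X,\;Y,\;2-X,\;2-Y).\eqno(21)$$
This holds for any nucleon wave function: what the direct amplitude loses,
the recoil amplitude gains. The functions $\varphi_0$ and
$\varphi_0(G-\frac32)$ are eigenfunctions of $H_0$ with energies $E_0$ and
$E_0+2\omega$. With $B=(E_0-E)/\omega$, projection of (5) on them gives
$$\int\varphi_0\,\tr{\cal V}M=\omega B{\cal N},\qquad
\int\varphi_0\,\tr[({\cal V}M)(G-\tfrac32)]
=\tfrac32\,\omega(2+B)(X-1){\cal N}.\eqno(22)$$
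Both ${\cal V}M$ and $G$ are positive semidefinite, and hence
$(2+B)(X-1)\ge-B$.\\

For an upper bound, note that $\varphi_0^{-1}e^{-tH_0}\varphi_0$ is a
Gaussian convolution followed by a dilation. The argument that gave
$M\in{\cal C}$ therefore also shows that $M$ is a limit of sums of terms
$Q\zeta\varphi_0$. Multiplying a centered Gaussian measure by an even
log-concave function and renormalizing it does not increase the second
moment of any linear function (ref.~\cite{BL}, Theorem 5.1). As
$\bar Q=\tr Q-Q\ge0$, each term obeys
$\int\zeta\varphi_0^2\,\tr(\bar QG)\le\frac32\,\tr Q\int\zeta\varphi_0^2$,
and thus $Y\le1$. Together with (19) this gives $2/(2+B)\le X<Y\le1$, and
so
$$\frac{2}{2+B}\le\frac{D_\eta}{D_\pi}<1<\frac{C_\eta}{C_\pi}
\le\frac{2+2B}{2+B}.\eqno(23)$$
The potentials enter these bounds only through the hyperfine binding
energy $E_0-E$.\\

A strongly coupled case can be solved completely. Let $V=0$ and $W=W(R)$,
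and replace $U$ by a zero range force that is just strong enough to bind
the scalar diquark without confinement. Such a force is defined by the
condition that only $u$ is singular at $\rho=0$, where it has a $1/\rho$
term and no constant term. We follow the method developed for resonant
three-body systems in refs.~\cite{EFI,WC}. With $\rho=R\cos\beta$ and
$\lambda=R\sin\beta$ we put
$$M=\frac12\sum_k\psi_k(1-P_k),\qquad
\psi_3=\frac{K(R)}{R^2}\,\frac{\sin s\beta}{\sin2\beta}.$$
This satisfies $H_0M=EM$ away from the contact points if
$-(K''+K'/R-s^2K/R^2)/2m+WK=EK$. We take the regular solution $K\sim R^s$,
which excludes an additional three-body resonance. Now
$u=\psi_3+\frac14(\psi_1+\psi_2)$, and at $\rho=0$ the angles that appear
in $\psi_1$ and $\psi_2$ equal $\pi/6$. The constant term of $u$ therefore
vanishes if
$$s\cos\frac{\pi s}{2}=\frac{2}{\sqrt3}\sin\frac{\pi s}{6}.\eqno(24)$$
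There is no nonzero imaginary root, and hence no Efimov collapse, because
$\sinh t\le t\cosh t$ for $t>0$ and $\pi/(3\sqrt3)<1$. The nucleon
corresponds to the smallest positive root, $s=0.594$.\\

The exact resonance has the form (7a), so that $D_\eta=3\int f\psi_3\rho^2$
and $D_\pi=3\int f\psi_3\lambda^2$. The measure is proportional to
$R^5\sin^22\beta\,dR\,d\beta$, and for even $n$
$$\int_0^{\pi/2}\sin s\beta\,\sin n\beta\,d\beta
=(-1)^{n/2+1}\,\frac{n\sin(\pi s/2)}{n^2-s^2}.$$
The radial integrals cancel in $D_\eta/D_\pi$, which is thus the same for
every $W(R)$. For the oscillator $K=R^se^{-R^2/2}$ and $E=(s+1)\omega$,
and the radial integrals give $X+Y=(s+4)/3$. We obtain
$$\frac{D_\eta}{D_\pi}=\frac{6}{10-s^2}=0.62,\qquad
\frac{C_\eta}{C_\pi}=\frac{6(3-s)}{14-6s+s^2}=1.34,\eqno(25)$$
where the second ratio refers to the oscillator. There $B=2-s$ and
$X=2/(4-s)$, so that the bound $X\ge2/(2+B)$ is attained.\\

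The same solution applies to the lowest $L=2$ quartet, to which the
$N(1990)$ and $N(2000)$ are usually assigned. Its exact wave function is
$\Phi=f_2(R)\sum_kl_k(r_k^+)^2$, with $r^+=r^x+ir^y$. At leading order its
F-wave decays arise from the direct term alone, with
$o_k=(r_k^{+*})^2$ in (9). The $\eta$ and $\pi$ integrals are then
proportional to $\int f_2\psi_3\,4|\rho^+\lambda^+|^2$ and
$\int f_2\psi_3(3|\rho^+|^4-|\lambda^+|^4)$ with a common factor. Their
ratio is
$$\frac{10}{3}\,\frac{\int f_2\psi_3\,\rho^2\lambda^2}
{\int f_2\psi_3\,(3\rho^4-\lambda^4)}
=\frac{20(16-s^2)}{96+40s^2-s^4}=2.84\eqno(26)$$
for every $W(R)$. The ratios (25) and (26) all reduce to 1 for the
noninteracting value $s=2$. In the F-wave the clusterization thus favors
the $\eta$ even without the recoil term.\\

The full octet interaction
$-\sum V\,\vec\lambda^F_i\cdot\vec\lambda^F_j\,
\vec\sigma_i\cdot\vec\sigma_j$ of ref.~\cite{GR} also contains $\eta$
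exchange and a Yukawa tail of opposite sign, and the proof of (19) does
not cover these. With harmonic confinement, however, two results hold for
that interaction with an arbitrary radial shape. The first concerns first
order in $V$. The pair (12) contributes $V\varphi_0\,{\rm diag}(8,\frac43)$
to ${\cal V}M$. Let $P_{00}$ and $P_{11}$ be the expectation values of $V$
in the lowest S- and P-states of the pair. Then (22) and its analog for
$\bar M$ give $1-X=6(1-Y)=6(P_{00}-P_{11})/\omega$. The distortion of the
resonance does not contribute at this order, since (8) connects the
unperturbed nucleon only to the first oscillator shell. Hence
$$\frac{D_\eta}{D_\pi}=1-\frac{5(P_{00}-P_{11})}{\omega}+O(V^2),\qquad
\frac{C_\eta}{C_\pi}=1+\frac{5(P_{00}-P_{11})}{\omega}+O(V^2).\eqno(27)$$
The signs agree with (19) whenever $P_{00}>P_{11}$, which is the condition
for the force to contract the scalar pair. The values $P_{00}=29.3$ MeV
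and $P_{11}=45.2$ MeV fitted to the spectrum in ref.~\cite{GRREP} would
instead expand it, and cannot arise from a decreasing potential.\\

The second result holds for the exact eigenstates of any central
interaction. Let $p$ and $p_*$ be the probabilities of the zero order wave
functions in the nucleon and the resonance, and $\bar n$ the mean number
of oscillator quanta in the nucleon. We normalize to $\|M\|^2=1$ and
$\|\Phi\|^2=3$, and denote the parts orthogonal to the zero order states
by $M_\perp$ and $\Phi_\perp$. In terms of the creation operators
$\vec A_\mu^\dagger=(\vec x_\mu-\vec\nabla_\mu)/\sqrt2$, eq.~(11) gives
$$(D_\eta+C_\eta)/\sqrt2=\langle\Phi|A^\dagger M\rangle
=3\sqrt{pp_*}+\langle\Phi_\perp|A^\dagger M_\perp\rangle,$$
where $(A^\dagger M)_\nu=\sum_\mu\vec A_\mu^\dagger M_{\mu\nu}$. The
commutation relations and the Schwarz inequality give
$\|A^\dagger M_\perp\|^2\le3(1-p)+\bar n$. Therefore
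$$\frac{D_\eta+C_\eta}{(D_\eta+C_\eta)_{SU(6)}}\ge
\sqrt{pp_*}-\sqrt{(1-p_*)(1-p+\bar n/3)}.\eqno(28)$$
As long as the zero order components dominate and $\bar n$ is moderate, no
central force can strongly suppress the S-wave and D-wave $\eta$ decays
together.\\

For the models specified above, the uniform suppression proposed in
ref.~\cite{GR} is thus replaced by a rule that depends on the partial
wave. Relative to $SU(6)$, the scalar diquark correlation in the nucleon
(1) lowers the $\eta/\pi$ ratio in the D-wave decays of
$$\tfrac32^-,\;N(1700);\qquad\tfrac52^-,\;N(1675),$$
(2) raises it in the recoil amplitude of the $\frac12^-$, $N(1650)$, and
(3) in the solvable case raises it in the F-wave decays of the $N(1990)$
and $N(2000)$.\\

To compare with experiment we take $V=0$, arbitrary $U$ and harmonic
confinement, for which all the wave functions are exact. The $\Delta$ then
has the energy $E_0$ and the quartet $E_0+\omega$. The masses 939, 1232
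and 1675 MeV give $\omega=443$ MeV and $B=0.66$, so that $0.75<X<Y\le1$.
With physical meson momenta, equal couplings $g$, and widths proportional
to $q$ times the squared amplitude (10), we find
$$\left.\frac{\Gamma_{N\eta}}{\Gamma_{N\pi}}\right|_{1675}
=0.13\,\frac{X^2}{Y^2}>0.07,\qquad
\left.\frac{\Gamma_{N\eta}}{\Gamma_{N\pi}}\right|_{1650}
=0.84\left(\frac{2-1.14X}{2-1.40Y}\right)^2>1.2.\eqno(29)$$
The recoil term dominates $N(1650)\rightarrow N\eta$, since
$q^2/(3q_0\omega)=0.14$ for this decay. Corrections to the vertex (8) are
not small for light quarks, and the numbers (29) are statements about the
model. Within it, no scalar diquark force of any range can produce the
branching ratio of 1\% once attributed to the $N(1650)$. The pattern of a
large S-wave and small D-wave branches is that of the present data
\cite{MUL}, although most of the D-wave suppression comes from the
centrifugal barrier. The measured ratios lie below both bounds. A
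quantitative description therefore needs further ingredients, such as a
weaker $\eta$-quark coupling, tensor mixing or meson-baryon components.\\

In conclusion, we have proved that flavor-spin and instanton type forces
of any strength order the scalar diquark amplitudes in the nucleon by the
pair distances, eq.~(15). This leads to the opposite inequalities (19) for
the direct and recoil amplitudes, the strength inequality (20) and the
bounds (23). The nucleon is treated exactly in all of them. So are the
resonances in (20), and in (19), (23), (25) and (26) when the force acts
in the scalar channel and the confinement is hypercentral. Otherwise (19)
and (23) rely on the forms (7). The results suggest why numerical
calculations with central forces \cite{THE,MEL} have consistently given a
large $\eta$ width for the $N(1650)$: the correlation that was expected to
suppress this decay favors it over pion emission in the dominant
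amplitude.

\end{document}
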